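# Rigorous Study of a Doped Mott Insulator: Hole pockets and the rigid band in the easy-axis t-J model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the rigid-band picture and the existence of hole pockets, at nonzero hole density and in the thermodynamic limit, for a square-lattice t-J model with strong easy-axis anisotropy, weak hopping and a short-range hole repulsion. At small density δ the holes fill the bottom of the one-hole band of the insulator. The momentum distribution consists of a background that is flat up to O(δ) and of pockets of total area δ, whose depth is the quasiparticle weight at half filling. The same band is seen in photoemission outside the pockets and in inverse photoemission inside them. On average over momenta, the width of its peak is asymptotically negligible compared with the Fermi energy. The pockets lie at (π,0) or at (π/2,π/2), depending on the hopping amplitudes.

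## 1. Introduction

A basic question about a lightly doped Mott insulator is whether its Fermi surface counts the holes or the electrons. Ohta and Eder [1,2] argued for the holes, against an earlier reading of similar data [3]. They diagonalized t-J clusters of up to 20 sites with two holes, and found that doping moves the chemical potential into an almost unchanged band. They also found pockets in n(k) whose depth follows the quasiparticle weight. The pockets were directly visible for J ≳ t, once a further-neighbor hopping and a hole repulsion had been added.

Two holes on a cluster cannot establish a Fermi sea. The later work known to us on the extended system is numerical or approximate (see §6). Here we prove both statements for an anisotropic version of that model.

On the L×L torus, with L even, let

$$H=-\sum_{x,y,\sigma}t_{xy}\hat c^\dagger_{x\sigma}\hat c_{y\sigma}+\sum_{\langle xy\rangle}\Big[J\big(S^z_xS^z_y-\tfrac14n_xn_y\big)+J_\perp\big(S^x_xS^x_y+S^y_xS^y_y\big)\Big]+V\sum_{\{x,y\}\ {\rm close}}h_xh_y. \tag{1}$$

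The operators $\hat c$ exclude double occupancy, $h_x=1-n_x$, and $N=\sum h_x$. Two distinct sites are *close* if they share a plaquette. The first-, second- and third-neighbor hoppings are $t,t',t''$.

We fix $J>0$ and $V>J/2$, and put $(t,t',t'',J_\perp)=\lambda(\hat t,\hat t',\hat t'',\hat J)$. The hatted constants are arbitrary apart from one of two conditions, each of which defines a set of *valleys*:

- (a) $\hat t'>\max(0,2\hat t'')$, with valleys $(\pi,0)$ and $(0,\pi)$;
- (b) $|\hat t'|<2\hat t''$, with valleys $(\pm\pi/2,\pm\pi/2)$.

The ratios $t'=-0.3t$, $t''=0.2t$, often used for cuprates, belong to (b).

We work in the sector that is even under the global exchange $\uparrow\leftrightarrow\downarrow$. This sector contains the symmetric combination of the two Néel states, and the electron operator $c_x=(\hat c_{x\uparrow}+\hat c_{x\downarrow})/\sqrt2$ preserves it.

Let $K=H-(2J+\mu)N-{\rm const}$ have lowest eigenvalue zero. Let ψ be any ground state of K with definite momentum and hole number. Put $\delta=N/L^2$ and $n(k)=\langle c_k^\dagger c_k\rangle$. The spectral weight in a set B of frequencies is

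$$A(k,B)=\|1_B(-K)c_k\psi\|^2+\|1_B(K)c_k^\dagger\psi\|^2. \tag{2}$$

The first term is photoemission (PES) and the second is inverse photoemission (IPES).

**Theorem.** *There is $\lambda_0>0$ such that the following holds for $0<\lambda<\lambda_0$.*

*Let $E_0$ be the energy at half filling. The lowest one-hole states form an isolated band $E_0+2J+\varepsilon(k)$, with weight $Z(k)=\frac12+O(\lambda)$ and*

$$\varepsilon(k)=4t'\cos k_1\cos k_2+2t''(\cos2k_1+\cos2k_2)+O(\lambda^2).$$

*The band is smooth and $(\pi,\pi)$-periodic. Its minima are nondegenerate and lie exactly at the valleys.*

*Put $\mu=\varepsilon_{\min}+\zeta$, $\xi_k=\varepsilon(k)-\mu$, $F=\{k:\xi_k\le0\}$ and $\ell=|\log\zeta|$. For small $\zeta>0$ and all $L\ge L_0(\zeta)$:*

*(i) The density is $\delta=L^{-2}|F|\,(1+O(\ell^{-1/2}))$, so that $\delta\asymp\zeta$. The lowest eigenvalue of $H-(2J+\mu)N$ is $E_0+\sum_{k\in F}\xi_k+O(L^2\zeta^2/\ell)$.*

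*(ii) Uniformly in k,*

$$n(k)=\tfrac12-Z(k)1_F(k)+O(\delta)+r(k),\qquad L^{-2}\sum_k|r(k)|\le C\delta\,\ell^{-1/2}.$$

*(iii) For every k, the weight in the window $\omega>-J/8$ is $Z(k)+O(\sqrt\delta)$. The part of it farther than η from $\omega=-\xi_k$ is $O(\sqrt\delta+\delta/\eta^2)$.*

*(iv) For all $M_0,\eta>0$,*

$$\lim_{\zeta\to0}\ \limsup_{L\to\infty}\ \frac1{\zeta L^2}\sum_{|\xi_k|\le M_0\zeta}A\big(k,\{\omega>-J/8,\ |\omega+\xi_k|>\eta\zeta\}\big)=0 .$$

Part (ii) gives the pockets and part (iii) the rigid band. Part (iv) sharpens the resolution to any fixed fraction of the Fermi energy ζ. For $k\in F$ the peak lies on the IPES side. The functions ε and Z are the exact ones of the insulator, not their expansions in λ.

## 2. Problems on the Infinite Lattice

Three difficulties have to be overcome.

**A:** There are two Néel states, and a wall between them cannot be removed locally. We deal with this below.

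**B:** Spin fluctuations induce attractions beyond the range of V. These might bind holes or cause phase separation. They are controlled in §§3–4.

**C:** Energy estimates have extensive errors, whereas a spectral function concerns one added particle. Section 5 supplies a local estimate for this purpose.

**Conventions.** Distances are in the maximum norm, and $B_r(x)$ is a ball of sites together with their bonds. Constants never depend on L or ζ. Those multiplying an explicit power of λ do not depend on λ either. The symbol ϖ denotes a function decaying faster than any power, and "poly" denotes a polynomial bound. Both may change from line to line. Finite-size corrections smaller than every power of L are omitted.

### Wall variables

Give each site a spinless fermion $a_x$ and a spin, and write

$$\hat c_{x\sigma}=a_x^\dagger|s\rangle\langle\sigma|,\qquad |s\rangle=(|\!\uparrow\rangle+|\!\downarrow\rangle)/\sqrt2.$$

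Then $h_x=a_x^\dagger a_x$, and a hole carries the dummy spin $|s\rangle$.

We use the Kramers–Wannier–Wegner duality [4]. Set $w_b=1$, a *wall*, if the spins on the bond b are parallel, and $w_b=0$ otherwise. The spin flip at x becomes the operator $X_x$ that flips the four bonds at x. Each term of (1) is then a local, translation-covariant expression in $a,w,X$. For second and third neighbors we express the relative spin along a fixed two-step path.

Now regard the $w_b$ as independent qubits. The physical sector is defined by constraints that commute with each other and with every term of H:

- (C1) every plaquette has an even number of walls;
- (C2) $X_x=1$ at every hole;
- (C3) every noncontractible cycle has an even number of walls.

Call a hole *isolated* if no other hole is close to it. For an isolated hole at x, fix the eight bonds of the surrounding ring. The operator $X_x$ and the parities of three of the plaquettes at x then label a basis for the four bonds at x. Let $Y_x$ map this basis to the w-basis, recording each eigenvalue +1 as $w=0$. We choose the phases so that $(|0000\rangle+|1111\rangle)/\sqrt2\mapsto|0000\rangle$ when the ring has no walls. If x is not an isolated hole, $Y_x$ acts as the identity.

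Ring bonds touch no hole, so the $Y_x$ commute. We conjugate everything by $Y=\prod Y_x$, and then add an energy J/2 for each wall touching an isolated hole. This addition commutes with the constraints and vanishes on the physical sector. Up to a constant, $H-2JN$ is the restriction to that sector of

$$\tilde H=D+\lambda v,\qquad D=\frac J2{\sum_b}'w_b+\sum_{\{x,y\}\ \rm close}V_{xy}h_xh_y. \tag{3}$$

The prime omits bonds touching a non-isolated hole. We have $V_{xy}=V-J/2$ for nearest neighbors and $V_{xy}=V$ on diagonals. The operator $v=\sum v_x$ has finite range. Let Ω be the product state without holes or walls.

Call x *bad* if it touches a wall or is a non-isolated hole, and let $q_x$ be the corresponding projector. A configuration without bad sites in a region is there the image of a Néel state with isolated holes. We need three properties.

**(D1)** $D\ge c\sum q_x$. Moreover $D=\sum d_x$, where $d_x$ is diagonal and local and vanishes if no bad site is nearby. For $N\le1$, $D=\frac J2\sum w_b$.

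**(D2)** A bad site x can be *reset*. If a non-isolated hole lies within distance 1 of x, delete one such hole and all walls in $B_3(x)$. Otherwise delete a wall at x. Either move lowers D by at least $c_0=\min(J/2,V-J/2)$. With one operator $A_{x\alpha}$ for each configuration α of $B_3(x)$ in which x is bad,

$$\sum_\alpha A_{x\alpha}^\dagger A_{x\alpha}=q_x,\qquad \sum_\alpha A_{x\alpha}^\dagger[A_{x\alpha},D]\ge c_0q_x .$$

**(D3)** Between configurations with no bad site near x, $\lambda v_x$ acts as the free hopping $t'a^\dagger a$ to second neighbors and $t''a^\dagger a$ to third neighbors. Indeed, those hops keep the electron on its sublattice, while a nearest-neighbor hop or an exchange creates a wall.

**Lemma 1.** *For small λ, $|\mu|\le C\lambda$ and large L, every ground state of $\tilde H-\mu N$ is physical.*

*Proof.* Shift $\tilde H-\mu N$ to an operator $K\ge0$ with minimum zero. It suffices to treat a ground state that is a joint eigenvector of the constraints.

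Let γ be a set of sites whose mutual distances exceed a large fixed constant, and put $p(\gamma)=\langle\prod_{x\in\gamma}q_x\rangle$. Let A run over products of one reset at each site of γ. Then

$$\sum_A\langle A^\dagger[A,K]\rangle=-\sum_A\langle A^\dagger KA\rangle\le0.$$

By (D2), D contributes at least $c_0|\gamma|p(\gamma)$ to the left side. A term of $\lambda v-\mu N$ near $x\in\gamma$ contributes $\langle q_xO\prod_{y\in\gamma\setminus x}q_y\rangle$. Here $\|O\|\le C\lambda$, and O commutes with the other $q_y$. Therefore

$$c_0|\gamma|\,p(\gamma)\le C\lambda\sum_{x\in\gamma}\sqrt{p(\gamma)\,p(\gamma\setminus x)}.$$

By induction,

$$p(\gamma)\le(C\lambda)^{2|\gamma|}. \tag{4}$$

A violation of (C1) or (C2) would force a bad site near a fixed place with probability one. This contradicts (4).

A violation of (C3) would force the 3-neighborhood of the bad sites to contain a path of close sites with L/4 steps. Otherwise cycles in both directions would avoid that neighborhood, and such cycles have even wall parity. By (4), such a path has probability at most $L^2C^L(C\lambda)^{cL}$, which is less than one. ∎

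We may therefore work in the enlarged space, where $K\ge0$.

## 3. Spin-Bag Operators

We now dress the holes by an exact unitary transformation. Call an operator *quasi-local* at x if it is a sum of pieces supported in $B_r(x)$ with norms at most $\varpi(r)$. We use two published results.

- *Stability of spectral bands* [5, Theorem 1]. For a sum of on-site projectors with a unique ground state, add a finite-range perturbation of small strength λ. Up to a shift, the spectrum then lies in $\bigcup_{j\ge0}[j(1-C\lambda)-o(1),\,j(1+C\lambda)+o(1)]$ as $L\to\infty$.
- *Spectral flow* [5,6]. There is a unitary $U(\lambda)$, generated by an average of $e^{i\tau\tilde H}ve^{-i\tau\tilde H}$ with a rapidly decaying kernel, that transports every spectral subspace isolated by a prescribed gap. Conjugation by U preserves quasi-locality, as do time averages with rapidly decaying kernels.

Statistics play no role for $N\le1$. So the first result applies to $\tilde H+\frac J2N$ in those sectors. By continuity in λ, the ground state for $N=0$ and the lowest $L^2$ states for $N=1$ lie within $C\lambda$ of each other. All other states of these sectors lie at least J/3 above the $N=0$ ground state.

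Thus U maps Ω and the span of the $a_x^\dagger\Omega$ onto these two subspaces. It commutes with N, the translations and the constraints.

We introduce three diagonal projectors for the ball $B_r(x)$:

- $Q'_{x,r}$: the ball contains a wall or at least one hole;
- $Q_{x,r}$: it contains a wall or at least two holes;
- $P_{x,r}$: it contains no bad site.

A *contact family* consists of operators $O_{x,r}=Q_{x,r}O_{x,r}Q_{x,r}$ supported in $B_r(x)$, each a sum of two parts of the same form. One part has norm at most $\lambda^2\varpi(r)$. The other has norm at most $\lambda\varpi(r)$ and vanishes between two factors $P_{x,r}$.

Write $a_k^\dagger=L^{-1}\sum e^{-ikx}a_x^\dagger$ and $T[u]=\sum u(k)a_k^\dagger a_k$.

**Lemma 2.** *Up to a constant, $U^\dagger\tilde HU=T[\varepsilon]+D+W$. Here $W=\sum W_{x,r}$ is a contact family, and ε has the expansion in the Theorem together with all its k-derivatives.*

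*Proof.* We extend the filtering argument of [5] from the ground state to the one-hole band. Take a real Schwartz function β with integral one and Fourier transform supported in $(-J/4,J/4)$. Put

$$b_x=U^\dagger\int\beta(\tau)\,e^{i\tau\tilde H}(d_x+\lambda v_x)e^{-i\tau\tilde H}d\tau\;U .$$

Then $\sum b_x=U^\dagger\tilde HU$. Because of the gaps, each $b_x$ preserves both $\mathbb C\Omega$ and the span of the $a_y^\dagger\Omega$.

By Duhamel's formula, λ-derivatives insert commutators with local terms and polynomial factors in τ. Hence $b_x=d_x+\lambda b_x^{(1)}+\lambda^2b_x^{(2)}$, with both coefficients uniformly quasi-local. Both preserve the two subspaces.

Take the expectation of $b_x^{(i)}$ in Ω outside $B_r(x)$. Differences of these expectations for successive r give pieces of norm at most $\varpi(r)$. Each piece preserves the vacuum and the wall-free one-hole space of its ball.

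From each piece subtract its vacuum value, and then the second quantization of its one-hole matrix. This costs a factor poly(r) in norm and leaves an operator of the form $QOQ$. The subtracted terms add up to a constant plus $T[\varepsilon]$.

At first order the time evolution is generated by D. So $b^{(1)}_x$ has finite range, and we treat it as a single piece. It is a time average of $v_x$ plus a commutator with $d_x$. Between configurations with no bad site nearby, the commutator vanishes and the average equals $v_x$. By (D3), this is exactly the hopping that was subtracted. This gives the P-condition and the first-order band. ∎

On the physical sector U agrees with the spectral flow of H, which conserves $S^z$. A dressed hole moving to the other sublattice would either change $S^z$ or reverse the whole Néel state. The first is forbidden, and the second is excluded by quasi-locality. Hence ε is $(\pi,\pi)$-periodic. It also has the point symmetry of the lattice, so it takes one value at all valleys and has zero gradient there.

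Let e run over $(1,\pm1)$ in case (a), and over $(2,0),(0,2)$ in case (b). Define

$$\nabla_ea_x=a_{x+e}+a_x,\qquad \kappa_x=\sum_e(\nabla_ea_x)^\dagger\nabla_ea_x,\qquad \theta_{yu}=\sum_e(\nabla_ea_u)^\dagger h_y\nabla_ea_u\le\kappa_u .$$

Then $\sum\kappa_x=T[s]$. In case (a), $s=4(1+\cos k_1\cos k_2)$, and in case (b), $s=4(\cos^2k_1+\cos^2k_2)$.

The first-order band exceeds its minimum by at least $(t'-2\max(t'',0))\,s$ in case (a), and by at least $(t''-|t'|/2)\,s$ in case (b). By the symmetries, the remainder differs from its valley value by $O(\lambda^2)s$. Therefore

$$c\lambda s\le\bar\varepsilon:=\varepsilon-\varepsilon_{\min}\le C\lambda s. \tag{5}$$

The next lemma says that the induced attraction can be paid for with kinetic energy. Below, χ denotes either 1 or $(1+\zeta|x|^2)^{-2}$. In both cases $\chi(x)\le{\rm poly}(|x-y|)\,\chi(y)$.

**Lemma 3.** *We have*

$$Q_{x,r}\le{\rm poly}(r)\sum_{y,u\in B_{C(r+1)}(x)}(q_y+\theta_{yu}). \tag{6}$$

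*For a contact family, any $\eta>0$, sufficiently small λ and any state,*

$$\Big|\sum_{x,r}\chi(x)\langle O_{x,r}\rangle\Big|\le\eta\sum_y\chi(y)\langle q_y\rangle+C_\eta\lambda^2\sum_{y,u}\chi(y)\varpi(y-u)\langle\theta_{yu}\rangle. \tag{7}$$

*Proof.* Given $y\ne z$, walk from z in steps $\pm e$ to a site $z'$ that is equal or close to y. This takes $O(|y-z|)$ steps. Then $a_ya_z$ is a signed sum of $a_ya_{z'}$ and of terms $a_y\nabla_ea_u$ along the path.

The first term is zero if $z'=y$, and otherwise $h_yh_{z'}\le q_y$. Cauchy–Schwarz now bounds $h_yh_z$, and (6) follows.

In a state φ, the second-order part of $O_{x,r}$ contributes at most $\lambda^2\varpi(r)\|Q\varphi\|^2$. The first-order part contributes at most $2\lambda\varpi(r)\|(1-P)\varphi\|\,\|Q\varphi\|$. Use $1-P_{x,r}\le\sum_{y\in B_r(x)}q_y$, Young's inequality and (6) to obtain (7). ∎

From now on all operators and states, including $c_x$ and ψ, are taken in the dressed frame. Thus $K=T[\xi]+D+W+{\rm const}$.

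Choose a smooth function G equal to 1 on $(-\infty,J/8]$ and to 0 on $[J/4,\infty)$. Put $c_x^\flat=G({\rm ad}_K)c_x$. The function $(1-G(\omega))/\omega^2$ has a bounded, rapidly decaying Fourier transform. So $c_x-c_x^\flat$ is a time average of $[K,[K,c_x]]$, and $c^\flat_x$ is quasi-local.

The vector $c_x^\flat\Omega$ is exactly the band component of $c_x\Omega$, and $c_x^{\flat\dagger}\Omega=0$. Hence

$$c_k^\flat=z(k)a_k^\dagger+I_k,\qquad I_x\Omega=I_x^\dagger\Omega=0,\qquad Z=|z|^2, \tag{8}$$

with $I_x$ quasi-local. At $\lambda=0$ we have $z=2^{-1/2}$, which gives $Z=\frac12+O(\lambda)$.

Since $K\ge0$, replacing c by $c^\flat$ changes neither $c_k^\dagger\psi$ nor the spectral weight in $\omega>-J/8$.

## 4. Hole Pockets

Put $m_k=\langle a_k^\dagger a_k\rangle$. We compare lower and upper bounds for the expectation of $K_0=T[\xi]+D+W$.

**Lower bound.** Split $a=a^<+a^>$ according to whether $\xi_k\le\zeta$ or $\xi_k>\zeta$. The fermionic operator $\nabla_ea_u^<$ has squared norm at most $C\zeta^2$, and it anticommutes with $a_y$. Thus

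$$\theta_{yu}\le C\zeta^2h_y+2\sum_e(\nabla_ea_u^>)^\dagger\nabla_ea_u^>. \tag{9}$$

Insert this into (7) with $\chi=1$. By (5), $\xi\ge c\lambda s$ on the high momenta. So the resulting term $C\lambda^2s$ is at most $\xi/4$ there. Also $\zeta^2N\le C\zeta^3L^2+\zeta\,T[\xi1_{\xi>\zeta}]$. With (D1) we obtain

$$\langle K_0\rangle\ge\sum_F\xi_k+\tfrac12\sum_k|\xi_k|\,|m_k-1_F(k)|+c\sum_x\langle q_x\rangle-C\zeta^3L^2. \tag{10}$$

**Upper bound.** Let $g_R(x)$ equal 1 for $|x|\le\sqrt R$ and 0 for $|x|\ge R$, and let it be linear in $\log|x|$ in between. Then

$$\sum_x|g_R(x+u)-g_R(x)|^2\le C|u|^2/\log R. \tag{11}$$

Take $R=\zeta^{-1/4}$ and $\vartheta=\frac\pi2g_R$. Start from the wall-free Slater determinant that fills F. Attach a qubit to each pair of holes, with amplitude $\sin\vartheta(x_i-x_j)$ for "marked" and $\cos\vartheta(x_i-x_j)$ for "unmarked". Measure these qubits and trace out every hole in a marked pair.

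The wave function remains antisymmetric in the surviving holes, so this defines a mixed trial state. The survivors are more than $\sqrt R$ apart. Hence $\langle D\rangle=0$ and $|\langle W\rangle|\le\varpi(\sqrt R)L^2$.

Since $\bar\varepsilon\ge0$, discarding holes can only lower $T[\bar\varepsilon]$. Before they are discarded, the qubits multiply the amplitude for a hop $x_i\to x_i+u$ by

$$\prod_{j\ne i}\cos\big(\vartheta(x_i+u-x_j)-\vartheta(x_i-x_j)\big).$$

This differs from one by at most half the sum of the squared angles. The pair density of the determinant is at most $C\zeta^2$. By (11), the kinetic energy therefore increases by at most $C\zeta^2L^2/\ell$.

On average at most $C\zeta^2R^2L^2$ holes are lost, each at a cost ζ. Altogether,

$$\min K_0\le\sum_F\xi_k+C\zeta^2L^2/\ell. \tag{12}$$

**Proof of (i).** Equations (10) and (12) give the energy statement. They also give, in the ground state,

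$$L^{-2}\sum_k|\xi_k|\,|m_k-1_F|+\langle q_x\rangle\le C\zeta^2/\ell .$$

The shell $|\xi_k|\le\zeta\ell^{-1/2}$ occupies a fraction $O(\zeta\ell^{-1/2})$ of the zone. Treating it separately yields

$$L^{-2}\sum_k|m_k-1_F|\le C\zeta\ell^{-1/2}, \tag{13}$$

which proves (i).

These bounds, with (5), (6), (9) and translation invariance, also give

$$\|Q'_{x,r}\psi\|\le{\rm poly}(r)\sqrt\zeta,\qquad\|Q_{x,r}\psi\|\le{\rm poly}(r)\,\zeta\ell^{-1/2},\qquad\|\nabla_ea_x\psi\|\le C\zeta. \tag{14}$$

**Proof of (ii).** Let $I_x$ be any odd, translation-covariant, quasi-local operator with $I_x\Omega=I_x^\dagger\Omega=0$. Taking vacuum expectations outside balls decomposes it into pieces $Q'I_{x,r}Q'$. Only overlapping pieces contribute to an anticommutator. By (14), for every k,

$$\|I_k\psi\|^2+\|I_k^\dagger\psi\|^2=\langle\{I_k,I_k^\dagger\}\rangle\le C\zeta. \tag{15}$$

Now $n(k)=\langle\{c_x,c_x^\dagger\}\rangle-\|c_k^\dagger\psi\|^2$. In the insulator the first term equals 1/2, because the total $S^z$ is zero there.

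In ψ it equals $\frac12+O(\zeta)$. To see this, note that the operator is quasi-local and conserves N. Its pieces therefore connect an empty ball only to itself or to configurations with walls. Both kinds of correction, those from nonempty balls and these cross terms, are $O(\zeta)$ by (14).

By (8) and (15),

$$\|c_k^\dagger\psi\|^2=Z(k)m_k+O\big(\sqrt{\zeta m_k}+\zeta\big).$$

Finally, $\sqrt{\zeta m_k}\le\sqrt\zeta\,1_F+\zeta+|m_k-1_F|$. Together with (13), this proves (ii). ∎

## 5. Rigid-Band Picture

Let $\nu_k$ be the probability measure obtained from (2) by replacing $c_k$ with $a_k^\dagger$. By (8) and (15),

$$A(k,B)=Z(k)\nu_k(B)+O(\sqrt\zeta)\qquad\text{for }B\subset(-J/8,\infty). \tag{16}$$

Put $\Delta_x=[a_x,D+W]$. Since $K\psi=0$,

$$(K-\xi_k)a_k^\dagger\psi=\Delta_k^\dagger\psi,\qquad(K+\xi_k)a_k\psi=-\Delta_k\psi. \tag{17}$$

The pieces of $D+W$ annihilate wall-free balls with at most one hole. Hence $\Delta_x$ is a sum of pieces

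$$\Delta_{x,r}=Q'_{x,r}\Delta_{x,r}Q_{x,r},\qquad\|\Delta_{x,r}\|\le\varpi(r). \tag{18}$$

**Proof of (iii).** The bound (15) applies to Δ. So (17) gives $\int(\omega+\xi_k)^2d\nu_k\le C\zeta$. Chebyshev's inequality and (16) prove (iii). ∎

The width $\sqrt\zeta$ obtained in this way is much larger than ζ. To prove (iv), we show that the right sides of (17) have very little weight at low energy. Let $\Pi_M=1(K\le M\zeta)$ and $\chi=(1+\zeta|x|^2)^{-2}$, so that $\sum\chi\le C/\zeta$.

### Low-energy states are locally dilute

**Lemma 4.** *For fixed M and small ζ, every unit vector φ in the range of $\Pi_M$ satisfies*

$$\sum_x\chi(x)\langle\varphi,(\kappa_x+q_x+\zeta h_x)\varphi\rangle\le C_M\zeta .$$

*Proof.* Let A run over the operators $\sqrt{\chi(x)}\,a_x$ and $\sqrt{\Gamma\chi(x)}\,A_{x\alpha}$, where Γ is a constant chosen below. Define

$$\mathcal N=\sum A^\dagger A=\sum\chi\,(h+\Gamma q),\qquad\mathcal G={\rm Re}\sum A^\dagger[A,K],\qquad n_*=\|\Pi_M\mathcal N\Pi_M\| .$$

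Since $A^\dagger KA\ge0$,

$$\langle\varphi,\mathcal G\varphi\rangle\le{\rm Re}\langle\varphi,\mathcal NK\varphi\rangle\le M\zeta n_*. \tag{19}$$

We bound $\mathcal G$ from below in three steps.

*The operators $a_x$ with $T[\xi]$.* These give the second quantization of $\frac12(\chi\xi+\xi\chi)$. This differs from $\sqrt\chi\,\xi\sqrt\chi$ by the kernel

$$\tfrac12\big(\sqrt{\chi(x)}-\sqrt{\chi(y)}\big)^2\xi(x-y),$$

whose quadratic form is bounded by $C\zeta\chi$. By (5) and the slow variation of χ, the contribution is at least $c\lambda\sum\chi\kappa-C\zeta\sum\chi h$.

*The terms with D.* Removing an isolated hole does not change D. So the $a_x$ contribute at least $-C\sum\chi q$, with C independent of λ. The resets contribute at least $\Gamma c_0\sum\chi q$. Fix Γ, independently of λ, so that the sum is at least $\sum\chi q$.

*The remaining terms.* These form a contact family. For $a_x^\dagger[a_x,W]$, this holds because removing a hole preserves the ranges of $1-Q$ and P.

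A term $A_{x\alpha}^\dagger[A_{x\alpha},T[\xi]+W]$ has a factor $q_x$ on the left, and its pieces have norm at most $\lambda\varpi(r)$. Each piece annihilates the range of $1-Q_{x,r}$. This is because the corresponding piece of $T[\xi]+W$ preserves that range, and $A_{x\alpha}$ annihilates it.

Now (7), with $\theta_{yu}\le\kappa_u$, shows that for small λ

$$\mathcal G\ge c'\sum\chi\,(\kappa+q)-C\zeta\sum\chi h ,\qquad c'>0. \tag{20}$$

We next use the Pauli principle. With $e,e'$ the two step vectors, let

$$\bar a_x=n^{-2}\sum_{0\le i,j<n}(-1)^{i+j}a_{x+ie+je'} .$$

Then $\|\bar a_x\|^2=n^{-2}$, and $a_x-\bar a_x$ is an average of signed sums of at most 2n gradients. For $n\le\zeta^{-1/2}$ this gives

$$\sum\chi h\le C(n^2\zeta)^{-1}+Cn^2\sum\chi\kappa .$$

Choose $n^2\zeta$ close to a sufficiently small constant depending on M. Then (20) implies

$$\mathcal G\ge(M+1)\zeta\mathcal N+\tfrac{c'}2\sum\chi\,(\kappa+q)-C_M\zeta .$$

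Combine this with (19) and maximize over φ. We get $(M+1)n_*\le Mn_*+C_M$, so $n_*\le C_M$. Substituting this back proves the lemma. ∎

### Quasiparticles do not decay on the Fermi scale

Let $S=\{k:|\xi_k|\le M_0\zeta\}$. Choose f whose Fourier transform is $\zeta^{-1/2}$ times a fixed smooth bump, rescaled to width $\sqrt\zeta$ around each valley. We take the bump equal to one on S. Then

$$|f|\le C\sqrt\zeta\,\chi,\qquad|f(x+e)+f(x)|\le C\zeta\chi(x).$$

For φ as in Lemma 4, Cauchy–Schwarz and (6) give

$$\sum_x|f(x)|\,\|Q'_{x,r}\varphi\|\le{\rm poly}(r),\qquad\sum_x|f(x)|\big(\|Q_{x,r}\varphi\|+\|\nabla_ea_{x+u}\varphi\|\big)\le{\rm poly}(r,|u|)\sqrt\zeta. \tag{21}$$

The same bounds hold with $\sqrt\zeta\,\chi$ in place of $|f|$. Write $\Delta^\dagger(f)=\sum f(x)\Delta_x^\dagger$, and let $\Delta(f)$ be its adjoint.

**Lemma 5.** *For fixed M and $M_0$, $\|\Pi_M\Delta(f)\psi\|+\|\Pi_M\Delta^\dagger(f)\psi\|=o(\zeta)$.*

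*Proof.* Equations (14), (18) and (21) give $|\langle\varphi,\Delta(f)\psi\rangle|\le C\zeta\ell^{-1/2}$. This settles the first term.

For the second term the same argument gives only $O(\zeta)$. We improve it by keeping the added hole away from the others. Fix a large R independent of ζ, and write $g=g_R$. Define

$$B^\dagger=\sum_{x,y}f(x)g(x-y)a_x^\dagger h_y,\qquad\tilde a_x^\dagger=a_x^\dagger\Big(1-\sum_yg(x-y)h_y\Big).$$

Then

$$\Delta^\dagger(f)=\sum_xf(x)[D+W,\tilde a_x^\dagger]+[K,B^\dagger]-[T[\xi],B^\dagger]. \tag{22}$$

We estimate the three terms between φ and ψ.

*First term.* Consider a piece of $D+W$ with radius below $\sqrt R/4$ that meets $B_R(x)$. Apply $\tilde a_x^\dagger$ to a configuration with no wall and at most one hole in $B_{2R}(x)$. The result has no two holes within distance $\sqrt R$ in that ball, so the piece annihilates it.

The commutator thus has the form $Q'_{x,2R}OQ_{x,2R}$. By (14) and (21), these pieces contribute at most $C_R\zeta\ell^{-1/2}$.

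For a piece of larger radius r, the commutator has the form $QOQ'$ on a ball of radius $R+2r$. These pieces contribute at most

$$\zeta\sum_{r\ge\sqrt R/4}{\rm poly}(R,r)\varpi(r)\le C\zeta/R.$$

*Second term.* It equals $\langle K\varphi,B^\dagger\psi\rangle$. The vector $K\varphi$ lies in the range of $\Pi_M$ and has norm at most $M\zeta$. So (14) and (21) bound this term by $C_R\zeta^2$.

*Third term.* Introduce the vector-valued functions

$$\Phi(x,y)=a_ya_x\varphi,\qquad\Xi(x,y)=f(x)g(x-y)a_y\psi .$$

The commutator has three parts, in which ξ acts on $a_x^\dagger$, on $a_y^\dagger$ or on $a_y$. Since $\|(\xi a)_y\psi\|\le C\zeta$, the last part is at most $C_R\zeta^{3/2}$. In the other two, the constant in $\xi=\bar\varepsilon-\zeta$ contributes at most $C_R\zeta^2$. What remains is

$$\sum_{x,y}\big\langle((\bar\varepsilon_x+\bar\varepsilon_y)\Phi)(x,y),\,\Xi(x,y)\big\rangle .$$

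The function $\bar\varepsilon$ vanishes to second order at the valleys. Up to phases, the two symbols $1+e^{ik\cdot e}$ are local coordinates there, and they have no other common zeros. Taylor's formula and a partition of unity give

$$\bar\varepsilon=\sum_{e,e'}\nabla_e^\dagger\,\Lambda_{ee'}\nabla_{e'},$$

where the $\Lambda_{ee'}$ are convolutions with rapidly decaying kernels.

Move one gradient onto Ξ. If it falls on f or on $a_y\psi$, we gain a factor $\sqrt\zeta$, and the contribution is at most $C_R\zeta^{3/2}$. Otherwise it produces a finite difference $\partial g$. We are left with two sums, each to be summed over u with weight $\varpi(u)$:

$$\sum_{x,y}|f(x)|\,|\partial g(x-y)|\,|\langle a_y\nabla a_{x+u}\varphi,\,a_y\psi\rangle|,\qquad\sum_{x,y}|f(x)|\,|\partial g(x-y)|\,|\langle a_x\nabla a_{y+u}\varphi,\,a_{y+e}\psi\rangle| .$$

In the first sum fix x, and let $\Pi^0$ project on configurations with no holes in $B_{R+2}(x)$. Insert $\Pi^0+(1-\Pi^0)$ into the scalar product. For y in this ball and any vector $\varphi'$,

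$$\|(1-\Pi^0)a_y\psi\|\le\|Q_{x,R+2}\psi\|,\qquad\sum_{y\in B_{R+2}(x)}\|\Pi^0a_y\varphi'\|^2\le\|\varphi'\|^2 .$$

The second inequality holds because the events "the only hole in the ball is at y" are disjoint. By Cauchy–Schwarz, the sum over y is at most

$$|f(x)|\,\|\nabla a_{x+u}\varphi\|\big(\|\partial g\|_2\sqrt\delta+C_R\zeta\big).$$

The second sum is treated in the same way, with y fixed and the ball centered at y. There we use $|f(x)|\le C\sqrt\zeta\,\chi(y)$ for $|x-y|\le R+2$, valid for small ζ.

By (11) and (21), both sums contribute at most $C\zeta/\sqrt{\log R}+C_R\zeta^{3/2}$. Collecting the three terms,

$$\limsup_{\zeta\to0}\ \limsup_{L\to\infty}\ \zeta^{-1}\|\Pi_M\Delta^\dagger(f)\psi\|\le C/\sqrt{\log R}.$$

Letting $R\to\infty$ proves the lemma. ∎

**Proof of (iv).** States of different momentum are orthogonal, so Lemma 5 gives

$$\sum_{k\in S}\big(\|\Pi_M\Delta_k\psi\|^2+\|\Pi_M\Delta_k^\dagger\psi\|^2\big)=o(\zeta^3)L^2. \tag{23}$$

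It remains to bound the weight above $M\zeta$. Let $a_x^S$ be the part of $a_x$ with momenta in S. Its squared norm is at most $C\zeta$. It anticommutes with every $a_y$ and commutes with the walls, so $\|Q'_{x,r}a_x^S\psi\|\le{\rm poly}(r)\zeta$. By (14), (17) and (18),

$$\sum_{k\in S}\langle a_k^\dagger Ka_k\rangle=-\sum_{k\in S}\xi_km_k-\sum_x\langle a_x^S\psi,\Delta_x\psi\rangle\le C\zeta^2L^2 .$$

Furthermore,

$$\langle a_kKa_k^\dagger\rangle-\langle a_k^\dagger Ka_k\rangle=\xi_k+\langle\{a_k,\Delta_k^\dagger\}\rangle=\xi_k+O(\zeta),$$

because $\{a_x,\Delta_{y,r}^\dagger\}$ annihilates the empty ball on both sides. Hence $\sum_S\int|\omega|\,d\nu_k\le C\zeta^2L^2$, with C independent of M.

Use Markov's inequality for $|\omega|>M\zeta$, and (17) with (23) for $|\omega|\le M\zeta$. This gives

$$\frac1{\zeta L^2}\sum_{k\in S}\nu_k\big(|\omega+\xi_k|>\eta\zeta\big)\le\frac CM+\frac{o(1)}{\eta^2}.$$

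Let $\zeta\to0$ and then $M\to\infty$. Equation (16) completes the proof. ∎

## 6. Comparison with Other Studies and Experiment

Part (ii) establishes, in the thermodynamic limit, the form "background minus Z times the hole distribution" proposed in [1]. Each pocket occupies a fraction δ/2 of the zone in case (a) and δ/4 in case (b), up to a relative error that vanishes with δ. There is no room for a step of order one between regions of order-one area, as on a large Fermi surface. The operators $Ua_x^\dagger U^\dagger$ realize the spin bags of [1] with exact anticommutation relations.

The condition $V>J/2$ is sharp as $\lambda\to0$. Lemma 2 does not use it. For fixed $V<J/2$, consider a sparse array of dressed nearest-neighbor pairs. It lowers the grand-canonical energy by at least $J/2-V-O(\lambda)$ per pair, independently of ζ. So (i) fails.

Since 1994, pockets at finite doping have been obtained from self-consistent diagrammatic calculations [7] and approximate strong-coupling theories [8]. A tractable Kondo-type model has a small Fermi surface without magnetic order [9]. Pockets have also been observed in the inner planes of multilayer cuprates [10]. We know of no earlier proof of pockets or of a rigid band at positive density in a short-range t-J antiferromagnet.

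The closest rigorous results fall into three groups.

- Single quasiparticles above a gapped ground state were constructed in [11], and Yarotsky also treated scattering states with finitely many particles. These results concern zero density.
- The energy of dilute Fermi gases is known for repulsive potentials and an empty vacuum [12]. Our momentum splitting and logarithmic cutoff follow ideas from that literature. One-body observables have recently been computed for a trial state in three dimensions [13].
- A two-dimensional Fermi liquid has been constructed at weak coupling for asymmetric Fermi curves [14].

The present theorem treats a positive density of holes in a fluctuating magnetic background, where the induced interaction has no definite sign. It also determines the spectral function of the interacting ground state on the Fermi scale. The main additional step is Lemma 4. It extends the familiar ground-state inequality $\langle A^\dagger[K,A]\rangle\ge0$ to a local bound on all low-energy states, uniformly in the volume.

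The theorem has limits. It does not reach $J_\perp=J$ or the regime $t>J$. It does not assert a literal discontinuity of n(k), which pairing on a much smaller scale could remove [15]. Finally, (4) and the usual Peierls argument show that our ground states are Néel ordered. The pockets therefore agree with Luttinger's count for the doubled cell. We have not proved the further suggestion of [1] that they survive without magnetic order.

## 7. Conclusions

In the model (1), with small λ and $V>J/2$, light doping fills the exact one-hole band of the insulator. This band and its weight determine the leading behavior of the chemical potential, the pockets in n(k), and the low-energy PES and IPES spectra. The averaged width of the quasiparticle peak is o(δ). In this regime, the picture that Ohta and Eder inferred from two holes on small clusters holds for the infinite system.

## References

[1] Y. Ohta and R. Eder, arXiv:cond-mat/9411010.

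[2] R. Eder, Y. Ohta, and T. Shimozato, Phys. Rev. B **50**, 3350 (1994); R. Eder and Y. Ohta, arXiv:cond-mat/9407097.

[3] W. Stephan and P. Horsch, Phys. Rev. Lett. **66**, 2258 (1991).

[4] F. J. Wegner, J. Math. Phys. **12**, 2259 (1971).

[5] S. Bravyi and M. B. Hastings, Commun. Math. Phys. **307**, 609 (2011), arXiv:1001.4363. The filtering idea is credited there to A. Kitaev.

[6] M. B. Hastings and X.-G. Wen, Phys. Rev. B **72**, 045141 (2005); S. Bachmann, S. Michalakis, B. Nachtergaele, and R. Sims, Commun. Math. Phys. **309**, 835 (2012); for fermions, B. Nachtergaele, R. Sims, and A. Young, Contemp. Math. **717**, 93 (2018).

[7] M. Callsen, J. H. Nyhegn, K. K. Nielsen, and G. M. Bruun, arXiv:2604.14039.

[8] R. Eder, P. Wróbel, and Y. Ohta, Phys. Rev. B **82**, 155109 (2010).

[9] P. Coleman, E. J. König, A. Panigrahi, and A. Tsvelik, arXiv:2604.06157.

[10] S. Kunisada et al., Science **369**, 833 (2020); H. Chen et al., arXiv:2604.23162.

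[11] N. Datta and T. Kennedy, J. Stat. Phys. **108**, 373 (2002); D. A. Yarotsky, arXiv:math-ph/0411042.

[12] E. H. Lieb, R. Seiringer, and J. P. Solovej, Phys. Rev. A **71**, 053605 (2005); R. Seiringer and J. Yin, arXiv:0712.2810.

[13] N. Benedikter, E. L. Giacomelli, A. B. Lauritsen, and S. Lill, arXiv:2602.12067.

[14] J. Feldman, H. Knörrer, and E. Trubowitz, Commun. Math. Phys. **247**, 1 (2004).

[15] W. Kohn and J. M. Luttinger, Phys. Rev. Lett. **15**, 524 (1965).
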